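\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}

\begin{document}

\title{\Large On the single-valued solutions of the Bianchi IX cosmological
model in the logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Painlev\'e test has long suggested that the elliptic solution of Belinskii
{\it et al.}~to the Bianchi IX model belongs to a four-parameter solution,
single valued in the logarithmic time. We prove that it does not: every
single-valued solution close to a nondegenerate elliptic one is again a solution
of Belinskii {\it et al.} We also determine all the meromorphic solutions of the
model, for any value of the first integral: they are those of Taub and of
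Belinskii {\it et al.}
\end{abstract}

\section{Introduction}

In the Bianchi IX model \cite{LL,Misner}, the spatial metric has three
components $(A_1,A_2,A_3)=(a^2,b^2,c^2)$, none of which vanishes identically.
In the logarithmic time $\tau$, defined from the proper time $t$ by
$\dd t=abc\,\dd\tau$, they obey
\begin{equation}
\ell_i'=A_i^2-(A_j-A_k)^2,\qquad \ell_i=A_i'/A_i,\qquad {}'=\dd/\dd\tau .
\label{bix}
\end{equation}
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. All variables are
complex, so the sign which distinguishes the Euclidean and Minkowskian metrics
has been absorbed in the $A_i$. The system is invariant under $A\to-A$ and has
the first integral
\begin{equation}
I=\sum_i\left(\ell_j\ell_k+A_i^2-2A_jA_k\right),
\label{int}
\end{equation}
which vanishes in vacuum and is left arbitrary here.

A solution is {\it single valued} if its meromorphic continuation along a closed
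path, whenever possible, restores the initial germ. It is then a meromorphic
function on a maximal domain $\D\subset\C$, and we call it {\it meromorphic} if
$\D=\C$. Three single-valued solutions are known.

The one of Belinskii, Gibbons, Page and Pope (BGPP) \cite{BGPP} has three
parameters,
\begin{equation}
A_i=\mp\frac{\wp'(\tau-\tau_0)}{2(\wp(\tau-\tau_0)-e_i)},\qquad
\wp'^2=4\prod_i(\wp-e_i),\qquad \sum_i e_i=0,\qquad I=0 .
\label{bgpp}
\end{equation}

Another three-parameter solution comes from the Darboux--Halphen system
\cite{Halphen,GP}. It is generically not meromorphic, since it has a natural
boundary.

Finally, when two components coincide, say $A_2=A_3$, the system splits into
$(\ln A_1)''=A_1^2$ and $(\ln A_1A_2)''=2A_1A_2$. Its general solution is that
of Taub \cite{Taub},
\begin{equation}
A_1=\pm\frac{k_1}{\sinh k_1(\tau-\tau_1)},\qquad
A_1A_2=A_1A_3=\frac{k_2^2}{\sinh^2k_2(\tau-\tau_2)},
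\label{taub}
\end{equation}
the limits $k_1\to0$, $k_2\to0$ being included. All other solutions will be
called {\it triaxial}. For (\ref{bgpp}) this means that the $e_i$ are distinct.

The model fails the perturbative Painlev\'e test \cite{CFP}, as shown in
\cite{CGR,LMC}. From the no-log conditions, Latifi, Musette and Conte \cite{LMC}
isolated one candidate for a new single-valued solution, the Laurent series
\begin{equation}
A_i=\chi^{-1}+\kappa_i\chi+O(\chi^3),\qquad \chi=\tau-\tau_0,\qquad
I=-6K,\quad K=\kappa_1+\kappa_2+\kappa_3 .
\label{bgpp4}
\end{equation}
It has four parameters and reduces to (\ref{bgpp}) for $K=0$. Springael, Conte
and Musette \cite{SCM} named it BGPP4, repeated the test in the proper time, met
no obstruction up to the eighth order, and asked for its closed form. The
question is still listed as open in \cite{C2008,C2023}.

The purpose of this paper is to answer it, by the three following results on the
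full sixth order system.

\begin{theorem}\label{th1}
Let a triaxial solution be a meromorphic function of $s$ in a punctured disc
centred at $s=0$, with $\tau-\tau_0=s^h$ and $h$ a positive integer. Then it is
a meromorphic function of $\tau$ at $\tau_0$, with at most a simple pole.
\end{theorem}

\begin{theorem}\label{th2}
The only meromorphic solutions of (\ref{bix}) are those of Taub and BGPP. They
are also the only single-valued solutions for which $\C\setminus\D$ is at most
countable.
\end{theorem}

\begin{theorem}\label{th3}
Fix a triaxial BGPP solution and a point $\tau_*$ which is not one of its poles.
Every single-valued solution whose Cauchy data at $\tau_*$ are close enough to
those of this solution is again a BGPP solution.
\end{theorem}

Theorem \ref{th3} assumes nothing about $\D$. It therefore excludes any
single-valued four-parameter extension of (\ref{bgpp}), even one with a natural
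boundary.

Combining Laurent series with Nevanlinna theory is the method of Eremenko
\cite{Er}. His theorem requires finitely many Laurent series and a single
monomial of top degree, and both conditions fail here. We replace the first by a
reflection symmetry, and the second by an identity in the spirit of Mohon'ko's
lemma \cite{Laine}. Building an auxiliary function from the terms which precede
the arbitrary coefficients is an idea used by Halburd and Wang \cite{HW} for
another equation. The no-log condition behind Theorem \ref{th3} is that of
\cite{LMC}. What we add is to make it a statement on actual solutions, and to
impose it at several poles at once.

Section \ref{sec2} contains the local information. Theorems \ref{th1} and
\ref{th2} are proven in section \ref{sec3}, and Theorem \ref{th3} in section
\ref{sec4}.

% -------------------------------------------------------------------------
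\section{The local behaviours}\label{sec2}

Set $x_i=A_j+A_k-A_i$, so that
\[
\ell_i'=x_jx_k,\qquad 2A_i=x_j+x_k,\qquad x_1+x_2+x_3=A_1+A_2+A_3 .
\]
The difference $\Delta_i=A_j-A_k$ obeys a linear equation. Indeed, from
$A_j''=A_j(\ell_j'+\ell_j^2)$, $x_k=A_i+\Delta_i$ and $x_j=A_i-\Delta_i$,
\begin{align*}
\Delta_i''-(\ell_j+\ell_k)\Delta_i'+\ell_j\ell_k\Delta_i
&=A_j\ell_j'-A_k\ell_k'=x_i(A_jx_k-A_kx_j)\\
&=x_i(A_1+A_2+A_3)\Delta_i=(x_i^2+\ell_j'+\ell_k')\Delta_i .
\end{align*}
For a triaxial solution one may divide by $\Delta_i$, and this expresses $x_i^2$
with logarithmic derivatives only:
\begin{equation}
x_i^2=\frac{\Delta_i''}{\Delta_i}-(\ell_j+\ell_k)\frac{\Delta_i'}{\Delta_i}
+\ell_j\ell_k-\ell_j'-\ell_k' .
\label{key}
\end{equation}
We shall also use the products $\Omega_i=A_jA_k$, for which
$A_i^2=\Omega_j\Omega_k/\Omega_i$.

A first consequence of (\ref{key}) is that only two families of the Painlev\'e
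analysis \cite{LMC,SCM} can occur in a triaxial solution.

\begin{lemma}\label{lem1}
Let a triaxial solution be given near $\tau_0$ by convergent Puiseux series in
$\chi=\tau-\tau_0$, with finitely many negative powers. Then these series contain
only integer powers and, up to a permutation, behave as in one of the columns of
Table \ref{tab1}.
\end{lemma}

\begin{table}[h]
\caption{Local behaviours $A_i\sim c_i\chi^{p_i}$ of a triaxial solution, with
$r_i=\lim\chi A_i$.}
\label{tab1}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & regular point & (I) & (II)\\ \hline
$(p_1,p_2,p_3)$ & $(0,0,0)$ & $(-1,1,1)$ & $(-1,-1,-1)$\\ \hline
$(r_1,r_2,r_3)$ & $(0,0,0)$ & $\pm(1,0,0)$ & $\pm(1,1,1)$\\ \hline
eigenvalues of $J$ & $0,0,0$ & $2,0,0$ & $2,2,2$\\ \hline
$\Omega_1,\Omega_2,\Omega_3$ & holomorphic & holomorphic & double poles\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
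Write $A_i=c_i\chi^{p_i}e^{u_i}$, where $c_i\ne0$ and $u_i$ contains only
positive powers. Any nonzero Puiseux series $f$ satisfies $f'/f=O(\chi^{-1})$ and
$f''/f=O(\chi^{-2})$. By (\ref{key}), the $x_i$ and hence the $A_i$ are
$O(\chi^{-1})$. So the limits $r_i$ exist, and $r_i\neq0$ iff $p_i=-1$. The terms
$\chi^{-2}$ of (\ref{bix}) give
\[
-p_i=y_jy_k,\qquad y_i=r_j+r_k-r_i .
\]
If all the $r_i$ vanish, so do the $p_i$. If only $r_1$ is nonzero, then
$r_1^2=1$ and $p_2=p_3=1$. If only $r_1$ vanishes, then $y_1y_2=y_1y_3=1$, which
contradicts $y_2+y_3=2r_1=0$. If none vanishes, then $y_1=y_2=y_3=\pm1$, and the
$r_i$ take this same value.

In the three possible cases the system reads $\chi^2u''=G(\chi,u)$, where
$G_i=p_i+\chi^2[A_i^2-(A_j-A_k)^2]$ is holomorphic at $(\chi,u)=(0,0)$. The
matrix $J=\partial G/\partial u\,(0,0)$ is triangular, with the eigenvalues
listed in the table. If $\lambda$ were the smallest noninteger exponent present
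in $u$, then $\lambda(\lambda-1)$ would be an eigenvalue of $J$. This forces
$\lambda\in\{-1,0,1,2\}$, a contradiction.
\end{proof}

Let us look more closely at the family (II), with the sign $+$. Setting
$A_i=\chi^{-1}e^{u_i}$ turns (\ref{bix}) into
\begin{equation}
Lu=F(u),\qquad L=\chi^2\frac{\dd^2}{\dd\chi^2}-2,\qquad
F_i=e^{2u_i}-1-2u_i-(e^{u_j}-e^{u_k})^2 .
\label{equ}
\end{equation}
Here $L\chi^\lambda=(\lambda+1)(\lambda-2)\chi^\lambda$, and $F$ starts with
quadratic terms.

\begin{lemma}\label{lem2}
The power series solutions of (\ref{equ}) with $u(0)=0$ are
$u^{(0)}=\kappa\chi^2+\dots$, exactly one for each $\kappa\in\C^3$. They are even,
and converge near $\chi=0$ locally uniformly in $\kappa$. Consequently, at any
pole $\tau_0$ of the family (II),
\begin{equation}
A_i(2\tau_0-\tau)=-A_i(\tau),\qquad \Omega_i=(\tau-\tau_0)^{-2}+O(1).
\label{odd}
\end{equation}
\end{lemma}

\begin{proof}
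The coefficient of $\chi$ must vanish, that of $\chi^2$ is free, and the next
ones are determined recursively. Since $u(-\chi)$ is a solution with the same
$\kappa$, the series is even. Let $\hat F(Y)$ be obtained from $F_1$ by replacing
each Taylor coefficient by its modulus and each argument by $Y$. As
$(\lambda+1)(\lambda-2)\ge1$ for $\lambda\ge3$, each $u_i$ is majorized, for
$\max|\kappa_i|\le M$, by the solution $Y=M\chi^2+\dots$ of
$Y=M\chi^2+\hat F(Y)$. The latter is holomorphic by the implicit function
theorem.
\end{proof}

Thus BGPP4 exists locally. It is a Taub solution if two $\kappa_i$ are equal, and
it is (\ref{bgpp}) with $e_i=\kappa_i$ if $K=0$, in both cases by uniqueness.

The lemma also explains the outcome of the test in the proper time. Integrating
$\dd t=abc\,\dd\tau$ gives $t-t_0=-2\chi^{-1/2}(1-K\chi^2/6+\dots)$, where the
bracket is a series in $\chi^2$. Hence $\chi^2$ is a holomorphic function of
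$(t-t_0)^{-4}$, and
\[
a=-\frac{t-t_0}{2}\left[1+8\left(\kappa_1+\frac K3\right)(t-t_0)^{-4}
+\dots\right]\quad\mbox{and cyclically}
\]
converges for large $|t|$. The series examined in \cite{SCM} is therefore free of
logarithms at all orders, and no test performed at $\tau_0$ alone can reveal its
branching.

% -------------------------------------------------------------------------
\section{Finding all the meromorphic solutions}\label{sec3}

For a function $f(z)\not\equiv0$, meromorphic in $\C$ or in $r_0\le|z|<\infty$,
let $m(r,f)$ be the mean of $\ln^+|f|$ on $|z|=r$, $N(r,f)$ the integrated
counting function of the poles, and $T=m+N$. We need three classical facts (see
\cite{Laine} and, for a neighbourhood of infinity, the appendix of \cite{Er}).
\begin{enumerate}
\item Up to $O(1)$, both $m$ and $T$ are subadditive on sums and products.
Moreover $m(r,f^2)=2m(r,f)$, $T(r,f^2)=2T(r,f)$ and $T(r,1/f)=T(r,f)+O(\ln r)$.
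\item For $n\geq1$, $m(r,f^{(n)}/f)=O(\ln^+T(r,f)+\ln r)$ as $r\to\infty$
outside a set of finite length.
\item If $f$ is not meromorphic at $z=\infty$, then $T(r,f)/\ln r\to\infty$.
\end{enumerate}
All the estimates below are understood outside a set of finite length.

Consider a triaxial solution which is meromorphic either for $z=\tau\in\C$, or
for large finite values of $z=(\tau-\tau_0)^{-1/h}$. In both cases
$\dd/\dd\tau$ is $\dd/\dd z$ multiplied by a monomial in $z$, so fact 2 also holds
for derivatives in $\tau$. Let $T(r)=\sum_iT(r,A_i)$, and let $S(r)$ stand for any
quantity $O(\ln^+T(r)+\ln r)$.

Since $T(r,\Delta_i)\le T(r)+O(1)$ and $\ell_j'=A_j''/A_j-\ell_j^2$, the identity
(\ref{key}) gives $m(r,x_i)=S(r)$. Therefore
\begin{equation}
m(r,A_i)=S(r),\qquad m(r,\Omega_i)=S(r).
\label{prox}
\end{equation}
By Lemma \ref{lem1}, $N(r,\Omega_i)=2N_{\rm II}(r)$, where $N_{\rm II}$ counts
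only the poles of the family (II). From $A_i^2=\Omega_j\Omega_k/\Omega_i$ we get
$2T(r,A_i)\le6N_{\rm II}(r)+S(r)$, hence
\begin{equation}
T(r)=O\left(N_{\rm II}(r)+\ln r\right).
\label{growth}
\end{equation}
The poles of the family (I), whose series contain the full number of arbitrary
constants, have disappeared from this bound.

\begin{proof}[Proof of Theorem \ref{th1}]
Let the solution be defined over $0<|\tau-\tau_0|<R$. Suppose that some branch
has a pole $\tau_1$ of the family (II) with $|\tau_1-\tau_0|<R/2$. This branch is
meromorphic along the segment $(\tau_0,2\tau_1-\tau_0]$, and odd about its
midpoint $\tau_1$. So $-A_i(2\tau_1-\tau)$ continues it meromorphically to
$\tau_0$. By the identity theorem in $s$, the solution is meromorphic at $s=0$.

If there is no such pole, (\ref{growth}) with $z=1/s$ gives $T(r)=O(\ln r)$, and
the solution is again meromorphic at $s=0$. In both cases Lemma \ref{lem1}
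concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume the solution triaxial. A nonempty closed countable set has an
isolated point, while by Theorem \ref{th1} the set $\C\setminus\D$ has none.
Hence $\D=\C$.

By Table \ref{tab1} and (\ref{odd}), the three functions
\begin{equation}
\Omega_j-\Omega_k=-A_i\Delta_i\not\equiv0
\label{diff}
\end{equation}
are {\it entire}. Two cases must be distinguished.

{\bf Case 1}: at most one pole of the family (II).

Then $T(r)=O(\ln r)$ by (\ref{growth}), and the $A_i$ are rational. The right
hand side of (\ref{key}) is $O(\tau^{-2})$ at infinity, so $A_i=O(\tau^{-1})$.
The entire functions (\ref{diff}) tend to zero, hence vanish identically. This
case is impossible.

{\bf Case 2}: at least two poles of the family (II).

If $\tau_0,\tau_1$ are two of them, composing the two reflections (\ref{odd})
shows that $2(\tau_1-\tau_0)$ is a period of the solution. The periods of a
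nonconstant meromorphic function form a discrete group, so
$N_{\rm II}(r)=O(r^2)$. By (\ref{growth}), $T(r)=O(r^2)$, hence $S(r)=O(\ln r)$.
By (\ref{prox}) and fact 3, the entire functions (\ref{diff}) are polynomials.
Being periodic, they are nonzero constants.

We can thus write $\Omega_i=p(\tau)-e_i$, with distinct constants $e_i$ of zero
sum. The system implies
\[
(\ln\Omega_i)''=2A_ix_i=2\left(\Omega_j+\Omega_k-\Omega_j\Omega_k/\Omega_i\right),
\]
that is, after multiplication by $\Omega_i^2$,
\[
\Omega_i\left[p''-2(\Omega_1\Omega_2+\Omega_2\Omega_3+\Omega_3\Omega_1)\right]
=p'^2-4\Omega_1\Omega_2\Omega_3,\qquad i=1,2,3 .
\]
As the $\Omega_i$ are distinct, both sides vanish. Since $p$ is not constant,
$p=\wp(\tau-\tau_0)$. Finally $(A_1A_2A_3)^2=\Omega_1\Omega_2\Omega_3=\wp'^2/4$
and $A_i=A_1A_2A_3/\Omega_i$, which is (\ref{bgpp}).
\end{proof}

% -------------------------------------------------------------------------
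\section{Perturbing the elliptic solution}\label{sec4}

Up to a translation and a change of sign, the solution to be perturbed is
$A_i^0=-\wp'(\tau)/(2(\wp(\tau)-e_i))$, with distinct $e_i$. Its poles are the
points of the period lattice of $\wp$, which belong to the family (II) with
$\kappa=e$, and the half-periods, which belong to the family (I). We start with
the former.

\begin{lemma}\label{lem3}
Let $\rho>0$ be small. A single-valued solution whose Cauchy data at $\tau=\rho$
are close enough to those of $A^0$ is of the form (\ref{bgpp4}), and
$(\tau_0,\kappa)$ tends to $(0,e)$ as the data tend to those of $A^0$.
\end{lemma}

\begin{proof}
Take $\rho$ such that the series $u^{(0)}$ of Lemma \ref{lem2} converges for
$|\chi|<3\rho$ and $\kappa$ near $e$. The two parameters missing in
(\ref{bgpp4}) are introduced as a vector $\xi\in\C^3$ with
$\xi_1+\xi_2+\xi_3=0$. We solve (\ref{equ}) to third order in $\xi$, the term
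$u^{(n)}$ being homogeneous of degree $n$.

\noindent\underline{Form of the expansion}

For $n\ge1$, $u^{(n)}$ obeys a linear system $[L-F'(u^{(0)})]u^{(n)}=R^{(n)}$.
The matrix $F'(u^{(0)})$ is even and $O(\chi^2)$, so the system is Fuchsian at
$\chi=0$ with indices $-1$ and $2$. We have $R^{(1)}=0$, $R^{(2)}$ is quadratic in
$u^{(1)}$, and $R^{(3)}$ is made of terms $u^{(1)}u^{(2)}$ and $(u^{(1)})^3$, all
with even holomorphic coefficients. The method of Frobenius, with all further
free constants set to zero, provides
\begin{align}
u^{(1)}&=\xi\chi^{-1}+\chi f_1,\nonumber\\
u^{(2)}&=\chi^{-2}f_2+\chi^2g_2\ln\chi,\label{frob}\\
u^{(3)}&=\chi^{-3}f_3+\left(-\tfrac13Q\chi^{-1}+\chi g_3\right)\ln\chi .\nonumber
\end{align}
The $f_n,g_n$ are even in $\chi$, and holomorphic for $|\chi|<3\rho$ and $\kappa$
near $e$. No higher power of $\ln\chi$ occurs: by parity, $u^{(2)}$ meets only the
index $2$ and $u^{(3)}$ only the index $-1$, and the logarithmic terms of
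$R^{(3)}$ begin at $\chi\ln\chi$. Since $L(\chi^{-1}\ln\chi)=-3\chi^{-1}$, the
vector $Q(\xi,\kappa)$ is the coefficient of $\chi^{-1}$ in the part of $F(u)$
which is cubic in $\xi$.

\noindent\underline{Value of $Q$}

By induction, a term of degree $n$ in $\xi$ and $m$ in $\kappa$ carries the power
$\chi^{2m-n}$. So $Q$ is linear in $\kappa$, and it suffices to write
$u_i=\ln w_i+v_i+O(|\kappa|^2)$, with $w$ independent of $\kappa$ and $v$ linear
in $\kappa$:
\begin{align}
\chi^2(\ln w_i)''&=w_i^2-1-(w_j-w_k)^2,\nonumber\\
Lv_i&=2(w_i^2-1)v_i-2(w_j-w_k)(w_jv_j-w_kv_k).\label{eqv}
\end{align}
We only need the explicit value of $Q$ for $K=0$. Denote
\[
\alpha=\sum\xi_i^2,\qquad\beta=\xi_1\xi_2\xi_3,\qquad
\mu=\sum\xi_i\kappa_i,\qquad\nu=\sum\xi_i^2\kappa_i .
\]
Two vectors $\xi,\kappa$ of zero sum satisfy
\begin{gather*}
(\xi_j-\xi_k)^2=2\alpha-3\xi_i^2,\qquad
(\xi_j-\xi_k)(\kappa_j-\kappa_k)=2\mu-3\xi_i\kappa_i,\\
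\xi_i^3=\tfrac12\alpha\xi_i+\beta,\qquad
3\xi_i^2\kappa_i=\mu\xi_i+\tfrac12\alpha\kappa_i+\nu,\\
(\xi_j-\xi_k)(\xi_j\kappa_j-\xi_k\kappa_k)=\nu-\tfrac12\alpha\kappa_i .
\end{gather*}
With these relations, the successive powers of $\chi$ yield
\begin{align*}
w_i&=1+\xi_i\chi^{-1}+\tfrac14(7\xi_i^2-2\alpha)\chi^{-2}+\xi_i^3\chi^{-3}+\dots,\\
w_j-w_k&=(\xi_j-\xi_k)\left(\chi^{-1}-\tfrac74\xi_i\chi^{-2}
+\tfrac12\alpha\chi^{-3}+\dots\right),\\
v_i&=\kappa_i\chi^2+(2\mu-5\xi_i\kappa_i)\chi
+\tfrac1{24}(115\alpha\kappa_i-94\mu\xi_i-10\nu)+\dots,\\
w_iv_i&=\kappa_i\chi^2+(2\mu-4\xi_i\kappa_i)\chi
+\tfrac14(15\alpha\kappa_i-12\mu\xi_i-6\nu)+\dots
\end{align*}
The coefficients of $\chi^{-1}$ in $(w_i^2-1)v_i$ and in
$(w_j-w_k)(w_jv_j-w_kv_k)$ are then, respectively,
\[
-\tfrac92\mu\xi_i^2+\tfrac{43}4\alpha\xi_i\kappa_i-\tfrac{13}2\nu\xi_i-2\alpha\mu,
\qquad
9\mu\xi_i^2-\tfrac{65}4\alpha\xi_i\kappa_i+7\nu\xi_i+\tfrac52\alpha\mu ,
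\]
and (\ref{eqv}) gives
\begin{equation}
Q_i=54\alpha\xi_i\kappa_i-27\mu\xi_i^2-27\nu\xi_i-9\alpha\mu .
\label{Q}
\end{equation}
This is, in other coordinates, the third order condition of \cite{LMC}.

\noindent\underline{Zeros of $Q$}

Take $\kappa=e$ and $\xi\neq0$. If two components of $\xi$ are equal, say
$\xi=\varepsilon(2,-1,-1)$, then $Q_2=-162\,\varepsilon^3(e_2-e_3)\ne0$. If they
are distinct, consider
\[
\sum\xi_iQ_i=27(\alpha\nu-3\beta\mu),\qquad
\sum\xi_i^2Q_i=\tfrac92(\alpha^2\mu-18\beta\nu).
\]
The two brackets are linear forms in $(\mu,\nu)$ with determinant
$54\beta^2-\alpha^3=-2\prod(\xi_j-\xi_k)^2\neq0$. So $Q=0$ would imply
$\mu=\nu=0$. Together with $\sum e_i=0$, this is a Vandermonde system forcing
$e=0$, which is false. Hence $Q(\xi,e)\neq0$ for all $\xi\ne0$. By homogeneity
and continuity, there is $\delta>0$ such that
\begin{equation}
|Q(\xi,\kappa)|\ge\delta|\xi|^3
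\label{low}
\end{equation}
for all $\kappa$ near $e$, whether or not $K$ vanishes.

\noindent\underline{Return to the exact solutions}

Let $u(\chi;\kappa,\xi)$ be the solution of (\ref{equ}) which has the same Cauchy
data at $\chi=\rho$ as $u^{(0)}+u^{(1)}+u^{(2)}+u^{(3)}$. For small $\xi$ it
exists along $\chi=\rho e^{\ii\theta}$, $0\le\theta\le4\pi$, and is holomorphic in
$(\kappa,\xi)$. Its Taylor terms of degree $n\le3$ in $\xi$ are the $u^{(n)}$,
because they obey the same equations with the same initial values. From
(\ref{frob}) and the residue theorem,
\begin{equation}
\int_{\theta=0}^{2\pi}\left[u(\chi e^{2\pi\ii})-u(\chi)\right]\dd\chi
=\frac{4\pi^2}{3}Q(\xi,\kappa)+O(|\xi|^4),
\label{mono}
\end{equation}
uniformly for $\kappa$ near $e$.

The solutions $A_i=(\tau-\tau_0)^{-1}\exp u_i(\tau-\tau_0;\kappa,\xi)$ depend on
six parameters. At $(\tau_0,\kappa,\xi)=(0,e,0)$, the variations of $\ln A$ with
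respect to $\tau_0$, $\xi$ and $\kappa$ begin with $\tau^{-1}(1,1,1)\,\dd\tau_0$,
$\tau^{-1}\dd\xi$ and $\tau^2\dd\kappa$. They are six independent solutions of
the linearized system, so $(\tau_0,\kappa,\xi)$ are local coordinates on the
Cauchy data at $\tau=\rho$.

If such a solution is single valued, the components of the bracket in
(\ref{mono}) belong to $2\pi\ii\mathbb{Z}$. They are small, so they vanish. Then
(\ref{low}) and (\ref{mono}) force $\xi=0$.
\end{proof}

The poles of the family (I) bring no condition. Near the half-period where
$\wp=e_1$, for instance, define
\[
\omega_2=\sqrt{\Omega_2},\quad\omega_3=\sqrt{\Omega_3},\quad
\omega_1=\frac{\omega_2\omega_3}{A_1},\quad
q_i=\frac{\omega_i'}{\omega_i}+A_i,\quad P_i=q_j+q_k-q_i,\quad
\eta=\frac{P_1}{\omega_1}.
\]
Then $A_i=\omega_j\omega_k/\omega_i$, and (\ref{bix}) becomes
$\omega_i'=q_i\omega_i-\omega_j\omega_k$, $q_i'=A_iP_i$. Eliminate
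$q_1=q_2+q_3-\omega_1\eta$ and replace its equation by
\begin{equation}
\eta'=\frac{\omega_3}{\omega_2}P_2+\frac{\omega_2}{\omega_3}P_3-q_1\eta .
\label{reg}
\end{equation}
The resulting system for $(\omega_1,\omega_2,\omega_3,q_2,q_3,\eta)$ is
holomorphic wherever $\omega_2\omega_3\ne0$. For $A^0$ one has
$\omega_i^2=\wp-e_i$ and $q_2=q_3=\eta=0$, so the half-period is an ordinary
point of this system.

\begin{proof}[Proof of Theorem \ref{th3}]
Take a sequence of single-valued solutions whose Cauchy data at $\tau_*$ tend to
those of $A^0$. Every point of $\C$ is the centre of a disc with the following
property. If the Cauchy data converge to those of $A^0$ at one regular point of
the disc, then the solutions are eventually meromorphic in the whole disc, and
converge to $A^0$ locally uniformly away from the centre. At a regular point this
is the continuous dependence on initial values. At a half-period it is the same
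property for the system containing (\ref{reg}). At a lattice point it follows
from Lemmas \ref{lem2} and \ref{lem3}.

Let $\gamma_1,\gamma_2$ be a basis of the lattice. Take a closed disc $B$ whose
interior contains $\tau_*$ and the closed parallelogram spanned by
$2\gamma_1,2\gamma_2$, and cover it with finitely many of the above discs. The
convergence propagates from one disc to the next, and the continuations agree
because the solutions are single valued. Eventually, therefore, $B\subset\D$, and
the solution has three poles of the family (II), which tend to
$0,\gamma_1,\gamma_2$.

By (\ref{odd}), the maximal domain $\D$ is invariant under the reflections in
these three poles. It is thus invariant under two translations close to
$2\gamma_1$ and $2\gamma_2$, and it contains the parallelogram which they span.
Hence $\D=\C$. The solution is triaxial, being close to $A^0$, and Theorem
\ref{th2} shows that it is a BGPP solution.
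\end{proof}

It remains to apply the theorems to (\ref{bgpp4}). When the $\kappa_i$ are
distinct and $K\ne0$, this solution is triaxial and has $I\neq0$, so it is
neither (\ref{taub}) nor (\ref{bgpp}). Table \ref{tab2} collects the conclusions.

\begin{table}[h]
\caption{Global nature of BGPP4. In the last row, the bound $K_0>0$ depends on
the differences $\kappa_j-\kappa_k$.}
\label{tab2}
\begin{center}
\begin{tabular}{|c|c|}\hline
parameters & nature in $\tau$\\ \hline\hline
two $\kappa_i$ equal & meromorphic (Taub)\\ \hline
$\kappa_i$ distinct, $K=0$ & elliptic (BGPP)\\ \hline
$\kappa_i$ distinct, $K\neq0$ & multivalued, or $\C\setminus\D$ uncountable\\ \hline
$\kappa_i$ distinct, $0<|K|<K_0$ & multivalued\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}

The single-valued four-parameter extension of the solution of Belinskii
{\it et al.}, proposed in \cite{LMC,SCM}, does not exist. The series which
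suggested it converges and has no logarithm at any order, but its sum is
meromorphic if and only if
\[
(\kappa_1+\kappa_2+\kappa_3)(\kappa_1-\kappa_2)(\kappa_2-\kappa_3)
(\kappa_3-\kappa_1)=0,
\]
and it becomes multivalued as soon as one leaves a nondegenerate elliptic
solution. It therefore cannot provide the single-valued Brans--Dicke solution
hoped for in \cite{SCM}.

The list of meromorphic solutions of the model is now complete, with or without
the vacuum constraint. In particular, the additional solution rational in two
exponentials conjectured in \cite{C2023} cannot exist with
$A_1A_2A_3\not\equiv0$.

One question is not settled here. Away from the elliptic solutions, we have not
excluded single-valued solutions with uncountably many singular points, even
within the family (\ref{bgpp4}). The Darboux--Halphen solution is of this kind,
and we do not know whether it is the only one.

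\end{document}
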